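\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\err}{\mathrm{err}}
\DeclareMathOperator{\meas}{Meas}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}
\title{The averaging method for response solutions\\ without simple spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We prove that a non-degenerate equilibrium of the averaged system of $\dot x=\varepsilon f(\omega t,x,\varepsilon)$ continues to a response solution for a set of parameters of density one at zero, whatever the multiplicities of its eigenvalues. The field is analytic in the angles and in $x$. In $\varepsilon$ it is of class $C^{m-1,1}$, where $m$ is the largest multiplicity of a purely imaginary eigenvalue, and no class $C^{m-1,\alpha}$ with $\alpha<1$ suffices. The frequency may be any Bryuno vector, with finitely or infinitely many components. For two frequencies we find the exact arithmetic condition: the small divisors must be subexponential. For two frequencies and simple eigenvalues, no arithmetic condition is needed.

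\section{Introduction and main results}

The averaging method of Krylov and Bogolyubov compares the system
\begin{equation}\label{sys}
\dot x=\varepsilon f(\omega t,x,\varepsilon),\qquad x\in\R^n,
\end{equation}
with $\dot x=\varepsilon\overline{f_0}(x)$, where $f_0=f(\cdot,\cdot,0)$ and the bar is the mean over the angles. Let $\overline{f_0}(x_0)=0$ and $A_0=\partial_x\overline{f_0}(x_0)$. In the periodic case, $\det A_0\ne0$ is enough to produce a periodic solution near $x_0$. In the almost periodic case the classical theory requires $A_0$ to be hyperbolic; see \cite{Hale}. A solution $x=u(\omega t)$, with $u$ a function on the torus, is called a response solution.

Purely imaginary eigenvalues of $A_0$ bring in small divisors. Building on the KAM scheme of Jorba and Sim\'o \cite{JS}, Xing, Li and Ji \cite{XLJ} obtained response solutions of \eqref{sys} for a set of $\varepsilon$ of density one at zero. They assume that $f$ is analytic in the angles and in $x$ and Lipschitz in $\varepsilon$, that $\omega$ is Diophantine, and that the eigenvalues of $A_0$ are nonzero and pairwise distinct. They also ask for an extension to almost periodic systems.

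Earlier results of this type for Hamiltonian systems, with simple eigenvalues, are due to Gallavotti and Gentile \cite{GG} and, under the Bryuno condition, to Gentile \cite{Ge}. Multiple normal frequencies of Hamiltonian tori were treated by Bourgain \cite{Bo} and Xu and You \cite{XY}, with the frequencies depending on parameters. Recently Tong, Qin and Li \cite{TQL} continued resonant tori of Hamiltonians analytic in $\varepsilon$, for almost every frequency, with no condition on the normal spectrum. For two Liouvillean frequencies, Wang, You and Zhou \cite{WYZ} constructed response solutions of forced harmonic oscillators; related reducibility results are in \cite{ZX,ZXWX}.

We ask whether $\det A_0\neq0$ suffices in \eqref{sys}, as it does in the periodic case. The answer depends on the smoothness in $\varepsilon$, and we determine the threshold.

Let $1\le d\le\infty$. For $d=\infty$, $\Z^d$ denotes the finitely supported integer sequences. Put $|k|=\sum_iw_i|k_i|$, where $w_i\ge1$ are fixed weights and $w_i=1$ if $d<\infty$. We always assume $k\cdot\omega\ne0$ for $k\ne0$, and set
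\begin{equation}\label{Psi}
\Psi(N)=\max\Big\{1,\ \sup_{0<|k|\le N}|k\cdot\omega|^{-1}\Big\}.
\end{equation}
Let $m$ be the largest algebraic multiplicity of a purely imaginary eigenvalue of $A_0$, with $m=1$ if there is none. For a function $\varphi\in C^{m-1,1}(I)$ on an interval $I$ write
$$[\varphi]_I=\sum_{l=0}^m\frac1{l!}\operatorname*{ess\,sup}_I|\varphi^{(l)}|.$$
Let $f=\sum_{k,\beta}f_{k\beta}(\varepsilon)e^{\ii k\cdot\theta}(x-x_0)^\beta$ be real for real arguments. Our regularity hypothesis is that, for some $\rho_0,r>0$,
\begin{equation}\label{reg}
\begin{gathered}
\sum_{k,\beta}|f_{k\beta}(0)|e^{\rho_0|k|}r^{|\beta|}<\infty,\\
\eta(\varepsilon):=\sum_{k,\beta}\big[s\mapsto f_{k\beta}(\varepsilon s)-f_{k\beta}(0)\big]_{[1,2]}\,e^{\rho_0|k|}r^{|\beta|}\longrightarrow0\quad(\varepsilon\to0).
\end{gathered}
\end{equation}
For $d<\infty$, Cauchy's estimates give \eqref{reg}, with $\eta=O(\varepsilon)$, whenever $f$ is holomorphic and bounded on a complex neighbourhood of $\mathbb T^d\times\{x_0\}$ and is $C^{m-1,1}$ in $\varepsilon\in[0,\varepsilon_0]$ uniformly there. For $m=1$ this is the regularity used in \cite{XLJ}. For $d=\infty$, \eqref{reg} describes analytic almost periodic fields as in \cite{MP}.

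\begin{theorem}\label{main}
Suppose that $\overline{f_0}(x_0)=0$, $\det A_0\ne0$ and \eqref{reg} holds. Assume one of the following:
\begin{itemize}
\item[\rm(a)] $1\le d\le\infty$ and $\sum_j2^{-j}\log\Psi(2^j)<\infty$ (the Bryuno condition);
\item[\rm(b)] $d=2$ and $\log\Psi(N)=o(N)$;
\item[\rm(c)] $d=2$ and the eigenvalues of $A_0$ are simple.
\end{itemize}
Then there is a measurable set $\mathcal E$ with $\meas((0,\varepsilon)\setminus\mathcal E)=o(\varepsilon)$ such that, for $\varepsilon\in\mathcal E$, system \eqref{sys} has a response solution $u_\varepsilon(\omega t)$. The function $u_\varepsilon$ is analytic in the strip of width $\rho_0/4$ and tends to $x_0$ uniformly there as $\varepsilon\to0$. In cases {\rm(a)} and {\rm(b)}, if $\eta$ is bounded by a positive power of $\varepsilon$, the exceptional measure is $O(\varepsilon^{1+c})$ for some $c>0$.
\end{theorem}

Condition (a) is typical also for $d=\infty$. If $w_i=i$, there are $e^{O(\sqrt N)}$ vectors with $|k|\le N$, so the Borel--Cantelli lemma gives $\log\Psi(N)=O(\sqrt N)$ for almost every $\omega\in[1,2]^{\mathbb N}$. This answers the question of \cite{XLJ} for analytic almost periodic fields.

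The second theorem shows that the hypotheses are sharp.

\begin{theorem}\label{sharp}
Let $2\le d<\infty$. There are fields $f$, affine in $x$ and analytic in $\theta$, with the following properties.
\begin{itemize}
\item[\rm(i)] For any $\omega$: $n=4$, $A_0$ has the semisimple double eigenvalues $\pm\ii$, $f$ is Lipschitz in $\varepsilon$, and \eqref{sys} has no bounded solution for any $\varepsilon\in(0,1)$.
\item[\rm(ii)] For any $\omega$, and any prescribed invertible real $A_0$ with a purely imaginary eigenvalue of algebraic multiplicity $m$: $f$ is $C^{m-1,\alpha}$ in $\varepsilon$ for all $\alpha<1$, and the set of $\varepsilon$ admitting a bounded solution has density zero at $0$.
\item[\rm(iii)] For any $\omega$ with $\limsup N^{-1}\log\Psi(N)>0$: $A_0$ is as in {\rm(i)}, $f$ is $C^\infty$ in $\varepsilon$ and satisfies \eqref{reg}, and the set of $\varepsilon$ admitting a bounded solution has density zero at $0$.
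\end{itemize}
\end{theorem}

So simplicity cannot just be deleted from the theorem of \cite{XLJ}, and $C^{m-1,1}$ is the exact H\"older threshold for every matrix with imaginary spectrum. For $d=2$, non-degeneracy suffices for all fields satisfying \eqref{reg} \emph{if and only if} $\log\Psi(N)=o(N)$. For $d\ge3$ we leave open the frequencies that satisfy this condition but not (a).

The proof does not reduce the linearized system to constant coefficients. Resonances between eigenvalues issuing from the same eigenvalue of $A_0$ need not be avoidable, and we remove them by rotations, following Eliasson \cite{El}; see \cite{Ch} for such schemes on a fixed strip. The elimination of all non-resonant modes by a fixed point argument, and the use of Floquet theory at Liouvillean scales, follow Hou and You \cite{HY}. We add two things. The first is a family of norms that follows the rotations, so that they cost no analyticity. The second is a bound on the velocities of the eigenvalues through infinitely many rotations. It rests on the theorem of Parusi\'nski and Rainer \cite{PR} on roots of polynomials, and this is where the class $C^{m-1,1}$ enters.

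Section \ref{s2} contains applications. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{s3} and \ref{s4}. The appendix treats roots of polynomials.

\section{Applications}\label{s2}

In this section $d<\infty$ and $\omega$ satisfies (a) or (b). Regularity in $\varepsilon$ is understood uniformly on a complex neighbourhood in the other variables. Note that a substitution $\varepsilon\mapsto\varepsilon^c$ preserves density one at zero.

\subsection{Second-order systems}

\begin{corollary}
Consider $\ddot x=\varepsilon F(\omega t,x,\dot x,\varepsilon)$ with $F$ analytic in its first three arguments. Let $x_0$ be a zero of $\overline{F(\cdot,x,0,0)}$ with invertible Jacobian, whose negative eigenvalues have multiplicity at most $m$, where $m\ge1$. If $F$ is $C^{m-1,1}$ in $\varepsilon$, response solutions tending to $x_0$ exist for a set of $\varepsilon>0$ of density one at zero.
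\end{corollary}

\begin{proof}
With $\mu=\sqrt\varepsilon$, write $\dot x=\mu y$, $\dot y=\mu F(\omega t,x,\mu y,\mu^2)$. The eigenvalues of the averaged system at $(x_0,0)$ are the square roots of those of the Jacobian, with the same multiplicities. Apply Theorem \ref{main}.
\end{proof}

For example, let $V$ be analytic on $\mathbb T^d\times\mathbb T^n$ with $\overline V$ a Morse function. By the Morse inequalities, $\ddot x=-\varepsilon\partial_xV(\omega t,x)$ has at least $2^n$ response solutions for a set of $\varepsilon$ of density one. The Hessians need not have simple spectrum, as they must in the corresponding consequence of \cite{XLJ} noted in \cite{TQL}.

\subsection{Systems with two scales}

\begin{corollary}
The existence and density conclusions of Theorem \ref{main} hold for
$$\dot x=\varepsilon^{a_1}f_0(\omega t,x)+\varepsilon^{a_2}g(\omega t,x,\varepsilon),\qquad a_2>a_1>0,$$
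if $x_0$ is a non-degenerate zero of $\overline{f_0}$, the functions $f_0,g$ are analytic in $(\theta,x)$, and $g$ is $C^{m-1,1}$ in $\varepsilon$.
\end{corollary}

\begin{proof}
In the parameter $\mu=\varepsilon^{a_1}$, condition \eqref{reg} holds with $\eta=O(\mu^{(a_2-a_1)/a_1})$.
\end{proof}

The perturbed homogeneous systems and the higher-order averaged systems of \cite{XLJ} are of this form.

\section{Proof of Theorem \ref{main}}\label{s3}

Take $x_0=0$, fix a small $\varepsilon$, and consider the parameters $\varepsilon s$ with $s\in[1,2]$. Put
$$\varpi=\omega/\varepsilon,\qquad D=\varpi\cdot\partial_\theta,\qquad G(u)=sf(\theta,u,\varepsilon s).$$
We must solve $Du=G(u)$. Let $\Psi_*\le\Psi$ be the function \eqref{Psi} for $\varpi$. If $d=2$, we may assume $|\varpi_1|\ge\max\{1,|\varpi_2|\}$.

Let $\mathcal S$ be the set of purely imaginary eigenvalues of $A_0$ in cases (a) and (b), and the whole spectrum in case (c). The \emph{clusters} are the generalized eigenspaces $E_\lambda\subset\C^n$, $\lambda\in\mathcal S$, and the sum $E_h$ of the remaining ones. Thus $\dim E_\lambda\le m$.

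Exponents $C$ depend only on $n$ and may change from line to line. The exponent $C_0=C_0(n)$ in hypotheses is large compared with them. The quantities $K,M,H,N$ are large, uniformly in $\varepsilon$, and absorb multiplicative constants. For a polynomial $P$ in $z$, $[P]$ is the largest norm of its coefficients.

\subsection{Normal forms and the averaging lemma}

For real $y$ let $|y|_*=\sup_i|y_i|/w_i$. A \emph{gauge of slope $\Lambda$} is a family of norms $|\cdot|_y$ on $\C^n$, independent of $s$, with
$$|v|_y\le e^{\Lambda|y-y'|_*}|v|_{y'}.$$
The standard gauge is the maximum norm for every $y$. Let $F=\sum F_k(s)e^{\ii k\cdot\theta}$ take values in a gauged space, or in the linear maps between two of them. Put
$$\|F\|_\rho=\sum_k\sup_{|y|_*\le\rho}e^{-k\cdot y}[F_k]_y.$$
Here $[\cdot]_y$ is the norm $[\cdot]$ on the current parameter interval, computed with $|\cdot|_y$ or the induced operator norm. These norms are submultiplicative and increase with $\rho$. In the standard gauge $\|F\|_\rho=\sum[F_k]e^{\rho|k|}$. Hence, for $\rho\le\rho_0$, the map $G$ and its first two derivatives are uniformly bounded on $\|u\|_\rho\le3r/4$.

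Let $\mathcal T_N$ be the truncation to $|k|\le N$. Comparing $y$ with $y-\sigma(w_i\sgn k_i)_i$ in the $k$th term gives, for slopes at most $\Lambda$,
\begin{equation}\label{tail}
\|F-\mathcal T_NF\|_{\rho-\sigma}\le e^{-\sigma(N-2\Lambda)}\|F\|_\rho,\qquad0\le\sigma\le\rho.
\end{equation}

We use two facts about an operator $T(s)$ with $[T]\le M$ on any normed space of dimension at most $n^2$. First,
\begin{equation}\label{res}
[(z-T)^{-1}]\le M^C\quad\text{if }\dist(z,\spec T(s))\ge1/M\text{ for all }s.
\end{equation}
This follows from the Neumann series if $|z|>2M$. Otherwise it follows from the Cayley--Hamilton theorem, since the coefficients of the characteristic polynomial are polynomials in the traces of powers. Second, in dimension at most $n$, a change of size $\epsilon\le1$ in $T$ or in its characteristic polynomial moves the eigenvalues by at most $M^C\epsilon^{1/n}$.

A \emph{normal form} on an interval consists of a gauge, a real series $u$ with $\|u\|_\rho\le r/2$, an invertible matrix series $Q$ from the gauged space to the standard one, and a matrix $A(s)$ that is independent of $\theta$ and preserves each cluster. Its errors $e,F$ are defined by
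\begin{equation}\label{nf}
Du=G(u)-e,\qquad DQ=G'(u)Q-Q(A+F),
\end{equation}
and we write $\err_\rho=\|e\|_\rho+\|F\|_\rho$.

\begin{lemma}\label{avg}
There is a normal form on $[1,2]$, in the standard gauge, with $A=sA_0$ and
$$\|u\|_{\rho_0/2}+\|Q-\Id\|_{\rho_0/2}+\err_{\rho_0/2}\le\epsilon,$$
where $\epsilon\to0$ as $\varepsilon\to0$. In cases {\rm(a)} and {\rm(b)}, $\epsilon=O(\eta(\varepsilon)+\varepsilon^c)$ for some $c>0$.
\end{lemma}

\begin{proof}
Take $u=sD^{-1}\mathcal T_Nf_0(\cdot,0)$ and $Q=\Id+sD^{-1}\mathcal T_N(\partial_xf_0(\cdot,0)-A_0)$; both truncated series have zero mean. Then $\epsilon=O(\eta+\varepsilon\Psi(N)+e^{-\rho_0N/2})$. Let $N\to\infty$ slowly. In cases (a) and (b) take $N=\log(1/\varepsilon)$.
\end{proof}

\subsection{The KAM iterations}

Each step combines a rotation with an elimination.

\begin{lemma}[Rotation]\label{rot}
Let $A(s)$ be independent of $\theta$, with $\|A\|_\rho\le M$ in a gauge of slope $\Lambda$, on an interval $J\ni s_J$ of length at most $M^{-C_0}$. Divide the eigenvalues of $A(s_J)$ into groups $g$ at mutual distance at least $1/M$, with spectral projections $\Pi_g$. Let $k_g\in\Z^d$ satisfy $|k_g\cdot\varpi|\le3M$. Then there are a new gauge of slope $\Lambda+\max|k_g|$, a series $S$ from the new gauge to the old, and a matrix $\hat A(s)$ commuting with the $\Pi_g$, such that
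$$DS=AS-S\hat A,\qquad\|S^{\pm1}\|_\rho,\ \|\hat A\|_\rho\le M^C.$$
Any sum of distinct $\Pi_g$ has norm at most $1$ in the new gauge. Moreover $\det(z-A(s))=\prod_gP_g(z,s)$ with $[P_g]\le M^C$, and $\hat A$ has the characteristic polynomial $P_g(z+\ii k_g\cdot\varpi,s)$ on the range of $\Pi_g$.
\end{lemma}

\begin{proof}
On $J$ the eigenvalues move by less than $1/(6M)$. Integrate the resolvent over the boundary of the $1/(3M)$-neighbourhood of $g$. By \eqref{res} this gives spectral projections $\Pi_g(s)$ with $\|\Pi_g(\cdot)\|_\rho\le M^C$.

The matrix $U(s)=\sum_g\Pi_g(s)\Pi_g$ is pointwise within $M^C|J|\le1/2$ of $\Id$, so $\|U^{\pm1}\|_\rho\le M^C$. Also $U^{-1}AU$ commutes with each $\Pi_g$. Let $P_g$ be the characteristic polynomials of its blocks, and put
$$Z=\sum_ge^{\ii k_g\cdot\theta}\Pi_g,\qquad S=UZ,\qquad\hat A=U^{-1}AU-\sum_g\ii(k_g\cdot\varpi)\Pi_g.$$
The new gauge is $|v|'_y=\max_ge^{-k_g\cdot y}|\Pi_gv|_y$. In the norms $\|Z^{\pm1}\|_\rho$ the exponential weights cancel, so $\|Z\|_\rho\le n$ and $\|Z^{-1}\|_\rho\le M^C$. For an operator commuting with all $\Pi_g$, the new norm is at most the old one. The assertions follow.
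\end{proof}

If each group belongs to one cluster, the rotation turns a normal form into a normal form, with $QS$, $\hat A$, $S^{-1}FS$ in place of $Q$, $A$, $F$.

\begin{lemma}[Elimination]\label{elim}
Let $A(s)$ be independent of $\theta$, with $\|A\|_\rho\le M$ in a gauge of slope $\Lambda$. Let $\C^n=\bigoplus V_\nu$ be a decomposition independent of $s$, invariant under $A(s)$, with projections of norm at most $M$. Let $\Gamma\subset\Z^d$ be a subgroup and $2\Lambda\le N\le\infty$. Suppose that for all $s$, all $|k|\le N$, and all eigenvalues $\zeta$ on $V_\nu$ and $\zeta'$ on $V_{\nu'}$,
\begin{equation}\label{mel2}
|\zeta-\zeta'-\ii k\cdot\varpi|\ge1/M\quad\text{unless }\nu=\nu'\text{ and }k\in\Gamma.
\end{equation}
Call a series resonant if it is block diagonal and its modes lie in $\Gamma\cap\{|k|\le N\}$. The following hold for all $\rho',\sigma\in[0,\rho]$.

{\rm(i)} If $\|F\|_\rho\le M^{-C_0}$, there are $X$, $F_+$ and a resonant $B$ such that
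$$DX=(A+F)(\Id+X)-(\Id+X)(A+B+F_+),$$
$$\|X\|_{\rho'}+\|B\|_{\rho'}\le M^C\|F\|_{\rho'},\qquad\|F_+\|_{\rho-\sigma}\le\tfrac12e^{-\sigma(N-2\Lambda)}.$$
If $N=\infty$, then $F_+=0$.

{\rm(ii)} Suppose $A$ belongs to a normal form with $\|Q^{\pm1}\|_\rho\le M$ and $\err_\rho\le M^{-C_0}$, and that
\begin{equation}\label{mel1}
|\zeta-\ii k\cdot\varpi|\ge1/M\qquad(\zeta\in\spec A(s),\ |k|\le N).
\end{equation}
Then there are a real $u_+$, a series $Q_+$ and a resonant $B$ with
$$\|u_+-u\|_{\rho'}+\|B\|_{\rho'}\le M^C\err_{\rho'},\qquad\|Q_+^{\pm1}\|_\rho\le2M.$$
They satisfy \eqref{nf}, with $A+B$ in place of $A$, with total error at most $e^{-\sigma(N-2\Lambda)}$ at width $\rho-\sigma$.
\end{lemma}

\begin{proof}
(i) Let $X$ have modes $|k|\le N$ and no resonant part. By \eqref{mel2} and \eqref{res}, applied to each mode and block, the map $(X,B)\mapsto DX-AX+XA+B$ is a bijection onto the series with modes $|k|\le N$. Its inverse is bounded by $M^C$ at every width. The contraction principle therefore solves
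$$DX-AX+XA+B=\mathcal T_N\big(F(\Id+X)-XB\big)$$
with $\|X\|_\rho+\|B\|_\rho\le M^C\|F\|_\rho$. The equation then gives the same bound at each smaller width. Finally
$$F_+=(\Id+X)^{-1}(1-\mathcal T_N)\big(F(\Id+X)-XB\big),$$
and \eqref{tail} applies.

(ii) For a vector series $w$ let $v=\operatorname{Re}(Qw)$, the real part being taken for real $\theta$. This operation does not increase the standard norms. Put
$$\Phi(w)=Fw+Q^{-1}\big(e+G(u+v)-G(u)-G'(u)v\big).$$
By \eqref{mel1}, \eqref{res} and the contraction principle, $(D-A)w=\mathcal T_N\Phi(w)$ has a solution with modes $|k|\le N$ and $\|w\|_{\rho'}\le M^C\err_{\rho'}$. By \eqref{nf},
$$(G'(u)-D)Qw=Q(A+F-D)w.$$
Since $e$, $G(u+v)$, $G(u)$ and $G'(u)$ are real, $u_+=u+v$ satisfies
$$G(u_+)-Du_+=\operatorname{Re}\big(Q(1-\mathcal T_N)\Phi(w)\big).$$
Estimate this by \eqref{tail}. Then apply (i) to $F+Q^{-1}(G'(u_+)-G'(u))Q$ and take $Q_+=Q(\Id+X)$.
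\end{proof}

Fix $\rho_*=\rho_0/4$ and $p=8\cdot3^n$. Take $a$ and $b'$ large in terms of $n$. Then take $R=2\max\{a,(20n)^n\}$ and $b\ge a(b'+1)$ large.

A \emph{node} is a closed interval $I\subset[1,2]$ together with numbers $\rho\in[\rho_*,2\rho_*]$ and $K\ge N$, and a normal form on $I$ whose gauge has slope at most $N$, such that
\begin{equation}\label{node}
|I|\ge K^{-1},\qquad\|Q^{\pm1}\|_\rho,\ \|A\|_\rho\le K,\qquad\err_\rho\le K^{-b},\qquad\err_0\le e^{-\rho_*N/R}.
\end{equation}
The bound on $u$ in the definition of a normal form is checked in Section \ref{conv}.

To each node we attach below a threshold $\kappa$, a $K^4\kappa$-separated set $\Sigma\subset\R$ containing $0$, and a number $H\ge K^a\ge1/\kappa$. A parameter $s\in I$ is \emph{resonant} if an eigenvalue of $A(s)$, or a difference of eigenvalues from two different clusters, is at distance less than $\kappa$ from $\ii\Sigma$. Divide $I$ into equal intervals of length between $1/H$ and $2/H$. The \emph{children} of $I$ are those intervals $J$ that contain a non-resonant point $s_J$.

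We shall make each child a node, with parameters $\rho_+,K_+,N_+$, so that
\begin{equation}\label{inc}
K_+\ge H,\qquad N_+\ge N,\qquad\|u_+-u\|_\rho\le1/K.
\end{equation}
The following property will also hold for each cluster $E$. Write $P_I(z,s)=\det(z-A(s)|_E)$ for the node $I$.
\begin{itemize}
\item[(P)] On $J$ we have $P_I=\prod_gP_g$, with monic nonconstant factors and $[P_g]\le H$. There are real constants $|c_g|\le H$ with
$$\Big[P_J-\prod_gP_g(z+\ii c_g,s)\Big]_J\le H^{-b'}.$$
If there is only one factor, then $c_g=0$.
\end{itemize}

\begin{lemma}[Ordinary step]\label{ord}
Suppose $\Psi_*(RN)\le K^p$. Take
$$\Sigma=\{k\cdot\varpi:|k|\le RN/2\},\qquad\kappa=K^{-p-4},\qquad H=K^a.$$
Then each child is a node satisfying \eqref{inc} and {\rm(P)}, with $N_+=RN$, any $K_+\ge K^a$, and $\rho_+=\rho-bN^{-1}\log K_+$, provided $\rho_+\ge\rho_*$.
\end{lemma}

\begin{proof}
Let $\zeta_1,\dots,\zeta_n$ be the eigenvalues of $A(s_J)$, and let $L_t=(20n)^tN$ for $0\le t\le n$. At level $t$, join $i$ and $j$ if $|\zeta_i-\zeta_j-\ii k\cdot\varpi|<\kappa$ for some $|k|\le L_t$. Since $s_J$ is not resonant, each component of this graph lies in one cluster. For some $t<n$ the components at levels $t$ and $t+1$ coincide.

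Choose a base eigenvalue in each component and give it $k_i=0$. Following paths to the base, we find $|k_i|\le nL_t$ such that $\zeta_i'=\zeta_i-\ii k_i\cdot\varpi$ is within $n\kappa$ of the base. If $|\zeta_i-\zeta_j|<\kappa$, then $i,j$ lie in one component and $|(k_i-k_j)\cdot\varpi|<K^{-p}$, so $k_i=k_j$. Hence the groups defined by the cluster and the value of $k_i$ are $\kappa$-separated.

Let $\bar N=10nL_t$ and $|k|\le\bar N$. Then $|k+k_i-k_j|\le L_{t+1}$. Thus $|\zeta_i'-\zeta_j'-\ii k\cdot\varpi|\ge\kappa$ when $i,j$ lie in different components. Within one component and for $k\ne0$, this divisor is at least $K^{-p}-2n\kappa\ge\kappa$. Non-resonance gives $|\zeta_i'-\ii k\cdot\varpi|\ge\kappa$. As $a$ is large, these bounds persist on $J$ with $\kappa/2$.

Apply Lemma \ref{rot}. The new slope is at most $\bar N/5\le RN$. Then apply Lemma \ref{elim}(ii) with $M=K^C$, truncation $\bar N$, $\Gamma=\{0\}$, and the clusters as blocks. The new matrix is $\hat A+B$, with $\|B\|_\rho\le K^{C-b}$. The error at width $\rho-\sigma$ is at most $e^{-\sigma N}$. Taking $\sigma=\rho-\rho_+$ and $\sigma=\rho$ gives \eqref{node}. Property (P) follows from Lemma \ref{rot}, because every cluster contains a base eigenvalue.
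\end{proof}

For the remaining step let $d=2$ and $\Psi_*(RN)>K^p$. Choose $|k_*|\le RN$ with
$$\delta:=k_*\cdot\varpi=1/\Psi_*(RN)<K^{-p}.$$
Then $k_*$ is primitive, and its second component $q$ is nonzero. The homomorphism
$$\ell(k)=\frac{\varpi_1}{q}(k_1q-k_2k_{*1})=k\cdot\varpi-\frac{k_2}q\delta$$
maps $\Z^2$ onto $\Sigma=(\varpi_1/q)\Z$, with kernel $\Gamma=\Z k_*$. The set $\Sigma$ is $K^{-2}$-separated, and $|\ell(k)-k\cdot\varpi|\le|k|\delta$.

For each $x\in\Sigma$ with $|x|\le3K$, fix a preimage $k(x)$ whose second component has modulus at most $|q|$, with $k(0)=0$. Then $|k(x)\cdot\varpi-x|\le\delta$ and $|k(x)|\le2|q|+4K\le K^2$.

\begin{lemma}[Floquet step]\label{floq}
In this situation take $\kappa=K^{-6}$. Take $H=\delta^{-a}$ in case {\rm(b)} and $H=K^a$ in case {\rm(c)}. Then each child is a node satisfying \eqref{inc} and {\rm(P)}, with $K_+=\exp(N_+/K)$ and $\rho_+=\rho-2(b+1)/K$, provided $\rho_+\ge\rho_*$.
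\end{lemma}

\begin{proof}
\emph{Reduction to one angle.} At level $t$, join two eigenvalues of $A(s_J)$ if their difference is at distance less than $\kappa^{3^t}$ from $\ii\Sigma$. Each component lies in one cluster. Choose $t<n$ with the same components at levels $t$ and $t+1$, and put
$$M=\kappa^{-3^t},\qquad N_+=\frac1{4M\delta}.$$
Then $K^6\le M\le\delta^{-1/4}$, and hence $N_+/K^4\ge\delta^{-1/2}$.

Choose a base eigenvalue $z_\nu$ in each component. For each $\zeta_i$ in it there is $x_i\in\Sigma$ with $|\zeta_i-\ii x_i-z_\nu|<nM^{-3}$. Put $k_i=k(x_i)$. Eigenvalues closer than $1/M$ lie in one component and have the same $x_i$. So Lemma \ref{rot} applies to the groups defined by the component and $k_i$. It gives a gauge of slope $\Lambda\le2K^2$ and a matrix $\hat A$.

Let $V_\nu$ be the invariant space corresponding to a component. For $s\in J$, the eigenvalues of $\hat A(s)$ on $V_\nu$ are within $3nM^{-3}$ of $z_\nu$. For $|k|\le N_+$ we have $|k\cdot\varpi-\ell(k)|\le1/(4M)$. Hence the divisors in \eqref{mel1} and \eqref{mel2} are at least $1/(2M)$. For \eqref{mel2} within one component we use that $|\ell(k)|\ge K^{-2}$ when $k\notin\Gamma$.

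Lemma \ref{elim}(ii), with truncation $N_+$, now gives $u_+$, $Q_+$ and a block diagonal trigonometric polynomial $B(\phi)$ in $\phi=k_*\cdot\theta$. They satisfy
$$\|B\|_\rho\le K^{C-b},\qquad\|B\|_0\le K^Ce^{-\rho_*N/R},$$
with error at most $e^{-\sigma N_+/2}$ at width $\rho-\sigma$.

We claim that there are a block diagonal $2\pi$-periodic $Y(\phi)$ and a block diagonal constant $A_+$ such that (P) holds for $A_+$,
\begin{equation}\label{Y}
\delta Y'=(\hat A+B)Y-YA_+,
\end{equation}
and $\|Y^{\pm1}\|_{\rho_+},\|A_+\|_{\rho_+}\le\exp(N_+/K^2)$ in the constant gauge $|\cdot|_0$.

Granting this, take $u_+$, $Q_+Y$, $A_+$ as the new normal form, in that constant gauge. The change of gauge costs a factor $e^{2\Lambda\rho}\le\exp(N_+/K^4)$. So the errors at widths $\rho_+$ and $0$ are at most
$$K_+e^{-(\rho-\rho_+)N_+/2}=K_+^{-b}\qquad\text{and}\qquad K_+e^{-\rho N_+/2}\le e^{-\rho_*N_+/R}.$$
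Also $\log K_+\ge\delta^{-1/2}$, so $K_+\ge\max\{H,N_+\}$. This proves the lemma.

\emph{The claim in case {\rm(c)}.} The blocks are scalars. Take $A_+=\hat A+\overline B$ and $Y=\exp(D^{-1}(B-\overline B))$. Then $\|Y^{\pm1}\|_\rho\le\exp(\|B\|_\rho/\delta)\le\exp(4N_+/M)$, and (P) is immediate.

\emph{The claim in case {\rm(b)}, for real $\phi$.} Since $K\le\delta^{-1}\le\Psi(RN)=e^{o(N)}$, we have $\|B\|_0\le\delta^b$. Work on one block $V_\nu$, at width zero, with the single frequency $\delta$.

Join two eigenvalues of $\hat A(s_J)|_{V_\nu}$ if their difference is at distance less than $\delta/(4n)$ from $\ii\delta\Z$. Translate each eigenvalue by an element of $\ii\delta\Z$ to within $\delta/4$ of a base eigenvalue of its component, leaving the base fixed. Eigenvalues closer than $\delta/(4n)$ receive the same translation. After the translations, all divisors in \eqref{mel2} with nonzero mode are at least $\delta/(4n)$.

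Apply Lemma \ref{rot}, and then Lemma \ref{elim}(i) with one block, the trivial subgroup and infinite truncation, both with large parameter $\delta^{-C}$. This solves \eqref{Y}, with $Y^{\pm1}$ and $A_+$ bounded by $\delta^{-C}$ at width zero. The eigenvalues of $A_+|_{V_\nu}$ are within $4nM^{-3}$ of $z_\nu$.

The spectral projections of this second rotation commute with the $\Pi_g$ of the first. So each earlier factor $P_g$ splits further into factors bounded by $\delta^{-C}$. Thus (P) holds, with the total translations as the $c_g$ and with error $\delta^{b-C}\le H^{-b'}$.

\emph{Extension to complex $\phi$.} By \eqref{Y}, $Y$ is entire. On $V_\nu$ put $T=\hat A-z_\nu$ and $T_+=A_+-z_\nu$, and let $\vartheta=M^{-2}$. Cauchy's formula on the circle $|z|=\vartheta$ and \eqref{res} give, for $t\in\C$ and $|y|_*\le\rho$,
$$[e^{tT}]_y\le M^Ce^{\vartheta|t|},\qquad[e^{tT_+}]_0\le\delta^{-C}e^{\vartheta|t|}.$$
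For real $\phi$ and real $|t|\le\rho|k_*|/\delta$, the matrix $Z(t)=Y(\phi+\ii\delta t)e^{\ii tT_+}$ solves
$$Z'=\ii\big(T+B(\phi+\ii\delta t)\big)Z.$$
Let $y(t)=\delta t|k_*|^{-1}(\sgn k_{*1},\sgn k_{*2})$. Then $[B(\phi+\ii\delta t)]_{y(t)}\le\|B\|_\rho$ and $\Lambda|y'(t)|_*\le\vartheta$. Let $\mathsf z(t)$ be the norm $[Z(t)]$ from $|\cdot|_0$ to $|\cdot|_{y(t)}$. For $t\ge0$, Duhamel's formula gives
$$\mathsf z(t)\le M^Ce^{2\vartheta t}\mathsf z(0)+M^C\|B\|_\rho\int_0^te^{2\vartheta(t-t')}\mathsf z(t')\,dt',$$
and similarly for $t\le0$. Since $M^C\|B\|_\rho\le\vartheta$, Gronwall's lemma yields $\mathsf z(t)\le\delta^{-C}e^{3\vartheta|t|}$.

Now $\vartheta|t|\le4\rho N_+/K^4$. Therefore $[Y]_0\le\exp(N_+/K^3)$ on the strip $|\operatorname{Im}\phi|\le\rho|k_*|$. The same argument applies to $Y^{-1}$, which solves $\delta(Y^{-1})'=T_+Y^{-1}-Y^{-1}(T+B)$. Cauchy's estimates for the Fourier coefficients prove the claim.
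\end{proof}

\subsection{Convergence of the iteration}\label{conv}

Fix a small $\tau_0>0$. Define $N_0$ by $\epsilon=\exp(-(b\tau_0+\rho_*/R)N_0)$, with $\epsilon$ from Lemma \ref{avg}, and put $K_0=e^{\tau_0N_0}$. Then $K_0$ is a fixed positive power of $1/\epsilon$. For small $\varepsilon$, the interval $[1,2]$ is a node with parameters $2\rho_*,K_0,N_0$. We check that $\rho\ge\rho_*$ along every branch, writing $\tau=N^{-1}\log K$.

In case (a) we always use the ordinary step, with $K_+=K^a\Psi(R^2N)$. This is allowed because $K_0\ge\Psi(RN_0)$ for large $N_0$. The $j$th step loses the width $bR\tau_{j+1}$, and
$$\tau_{j+1}\le\frac{\tau_j}2+\frac{\log\Psi(R^{j+2}N_0)}{R^{j+1}N_0}.$$
By the Bryuno condition, the sum over $j$ of the last terms tends to zero as $N_0\to\infty$.

In cases (b) and (c) we use the ordinary step with $K_+=K^a$ when it applies, and the Floquet step otherwise. Either step loses at most $2ab\tau$ and gives $\tau_+\le\tau/2$; for the Floquet step this follows from $K\ge N$.

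Thus in all cases the total loss is less than $\rho_*$ if $\tau_0$ and $\varepsilon$ are small. A node of generation $j$ has $K\ge K_0^{a^j}$. By \eqref{inc}, $\|u\|_\rho\le\epsilon+2/K_0\le r/2$ at every node, so the iteration continues indefinitely.

Let $\mathcal E_\varepsilon\subset[1,2]$ be the closed set of points lying in a node of every generation. Each $s\in\mathcal E_\varepsilon$ lies on an infinite branch. Along it, $u(\cdot,s)$ converges at width $\rho_*$ and $e$ tends to zero. The limit is real, has norm at most $\epsilon+2/K_0$, and solves $Du=G(u)$ coefficientwise. Since the series of $G(u)$ converges absolutely, it gives a response solution of \eqref{sys} for the parameter $\varepsilon s$.

\subsection{Measure estimates}

By (P), the real parts of the eigenvalues in each cluster change by at most $1/H$ in one step. In cases (a) and (b) they therefore stay away from zero on $E_h$, and they are $O(1/K_0)$ on each $E_\lambda$. So no resonance involves $E_h$. In case (c), $E_h=0$.

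Fix $\lambda\in\mathcal S$ and let $P_I$ refer to $E_\lambda$. Let $P$ be monic of degree at most $m$, with $C^{m-1,1}$ coefficients. Its roots can be labelled continuously as $\xi_i(s)$, and they are absolutely continuous by Theorem \ref{PRthm}. Define
\begin{equation}\label{speed}
v_P=\max_i|\xi_i'-\lambda|.
\end{equation}
Two functions have the same derivative almost everywhere on the set where they agree and are differentiable. Hence $v_P$ is independent of the labelling, and $v_{P_1P_2}=\max\{v_{P_1},v_{P_2}\}$. Translating the roots by a constant does not change $v_P$.

When a polynomial does not split, $v_P$ is not stable under small perturbations. We therefore incorporate in $P_I$ all its future perturbations up to the next splitting.

\begin{lemma}\label{W}
There is a function $W_\lambda\ge0$ with $\int_1^2W_\lambda=O(1/K_0)$ and the following property. Every node $I$ carries a monic polynomial $P_I^*$ with $v_{P_I^*}\le W_\lambda$ almost everywhere on $I$, whose roots can be matched with those of $P_I$ within $\kappa$.
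\end{lemma}

\begin{proof}
Write $H_I$ for the number $H$ of the node $I$. A child $J$ of $I$ has $H_J\ge H_I^a$. Call $J$ \emph{plain} if (P) has only one factor; then $[P_J-P_I]_J\le H_I^{-b'}$.

For a plain $J$, choose a smooth cutoff $\chi_J$ supported in the interior of $J$. Let it equal $1$ except on two end intervals of total length $H_I^{-C_1}$, with $[\chi_J]\le H_I^{mC_1+1}$. Here $C_1=C_1(n)$ is large. Define
$$P_I^*=P_I+\sum_{l\ge1}\ \sum_{I=I_0\supset\dots\supset I_l}\chi_{I_1}\cdots\chi_{I_l}\,(P_{I_l}-P_{I_{l-1}}),$$
where the inner sum runs over chains of plain children. Terms with the same $l$ have disjoint supports, and each has norm at most $H_{I_{l-1}}^{C-b'}$. Hence
\begin{equation}\label{star}
[P_I^*-P_I]_I\le H_I^{C-b'}.
\end{equation}
This gives the assertion on the roots. Moreover $P_I^*=P_J^*$ where $\chi_J=1$.

We claim that every child $J$ of $I$ satisfies
\begin{equation}\label{dv}
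\int_J|v_{P_J^*}-v_{P_I^*}|\le H_I^{-2}\le|J|/H_I.
\end{equation}
If $J$ is plain, the integrand vanishes where $\chi_J=1$. By Theorem \ref{PRthm}, its norm in $L^{1+1/m}(J)$ is at most a power of $H_I$ that does not depend on $C_1$. H\"older's inequality gives \eqref{dv} if $C_1$ is large.

If $J$ is not plain, then by (P) and \eqref{star} the polynomials $P_I^*$ and $P_J^*$ are within $H_I^{C-b'}$ of
$$\prod_gP_g(z,s)\qquad\text{and}\qquad\prod_gP_g(z+\ii c_g,s),$$
respectively. These products have at least two factors, and they have the same function \eqref{speed}. Two applications of Lemma \ref{stab} give \eqref{dv}, since $b'$ is large.

For the initial node, $P_I=(z-\lambda s)^{\dim E_\lambda}$. Theorem \ref{PRthm} in the variable $z-\lambda s$, with \eqref{star}, gives $\int v_{P_I^*}\le1/K_0$. Let $W_\lambda$ be this function plus the sum of all the integrands in \eqref{dv}, each extended by zero. Nodes of one generation do not overlap, so $\int W_\lambda=O(1/K_0)$.
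\end{proof}

Choose $\gamma>0$ so that distinct points of $\mathcal S\cup\{0\}$ are at least $4\gamma$ apart. This is possible, with $0\notin\mathcal S$, because $\det A_0\ne0$. Let $\mathcal B$ be the set where the Hardy--Littlewood maximal function of $\sum_\lambda W_\lambda$ exceeds $\gamma$. Then $\meas\mathcal B=O(1/K_0)$.

Fix a node $I$. Let $\xi$ be a root of $P_I^*$ for some $\lambda\in\mathcal S$. Let $\tilde\xi$ be either such a root for a different element of $\mathcal S$, or the zero function. Integrating the derivatives gives
$$|(\xi-\tilde\xi)(s)-(\xi-\tilde\xi)(s')|\ge2\gamma|s-s'|\qquad(s\in I\setminus\mathcal B,\ s'\in I).$$
So for each $x\in\Sigma$, the set of $s\in I\setminus\mathcal B$ with $|\xi-\tilde\xi-\ii x|<3\kappa$ has measure $O(\kappa)$. Only the points $|x|\le3K$ matter, and there are $O(K^{-3}\kappa^{-1})$ of them.

Hence the resonant parameters in $I\setminus\mathcal B$ have measure $O(K^{-3})=O(K^{-2}|I|)$. Every discarded interval consists of resonant parameters. Summing over nodes and generations, we obtain
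\begin{equation}\label{final}
\meas([1,2]\setminus\mathcal E_\varepsilon)=O(1/K_0).
\end{equation}

\subsection{End of the proof}

Let $\mathcal E$ be the union of the sets $\varepsilon\mathcal E_\varepsilon$ over $\varepsilon=2^{-j}$, with $j$ large. Since $K_0$ is a positive power of $1/\epsilon$, all the assertions of Theorem \ref{main} follow from \eqref{final}, Lemma \ref{avg} and Section \ref{conv}. \qed

\section{Proof of Theorem \ref{sharp}}\label{s4}

The set $\Omega=\{k\cdot\omega:k\ne0\}$ is dense in $\R$. In each example we lock an exponent of the linear part onto $\ii\Omega$. Complex systems are regarded as real systems of twice the dimension.

Let $g_0=\sum_{k\ne0}e^{-|k|^2}e^{\ii k\cdot\theta}$. Consider $\dot z=Mz+\varepsilon g_0(\omega t)\mathbf e$, with $M$ and $\mathbf e$ constant. Suppose $M$ has a left eigenvector $\ell$ with eigenvalue $\ii c\in\ii\Omega$ and $\ell\mathbf e\ne0$. Then the derivative of $e^{-\ii ct}\ell z(t)$ has nonzero mean, so every solution is unbounded.

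\begin{proof}[Proof of {\rm(i)}]
Choose $\Omega_0\subset\Omega\cap(0,2)$, accumulating only at $0$, such that $\zeta(\varepsilon)=\dist(\varepsilon,\Omega_0)\le\varepsilon^3$ on $(0,1]$. Then $\varepsilon^{-3}\zeta^2$ is Lipschitz on $[0,1]$ and vanishes at $0$. Take
$$\dot z_1=\varepsilon(\ii z_1+\varepsilon z_2),\qquad\dot z_2=\varepsilon\big(-\varepsilon^{-3}\zeta^2z_1+\ii z_2+g_0(\omega t)\big).$$
The eigenvalues are $\ii(\varepsilon\pm\zeta)$, and one of them lies in $\ii\Omega_0$. Every left eigenvector has a nonzero second entry.
\end{proof}

For the other parts fix $\mu>0$. For $j\ge2$, cut $I_j=[2^{-j},2^{1-j}]$ into cells of length $h_j$. On each cell choose $c\in\Omega$ with $c/\mu$ in the cell, and put
$$\zeta(\varepsilon)=\chi(\varepsilon)(c-\mu\varepsilon).$$
Here $\chi$ is a cutoff supported in the interior of the cell and equal to $1$ except on a proportion $1/j$ of it. We can arrange $|\zeta^{(l)}|\le C_lh_j(j/h_j)^l$ on $I_j$. Then $\mu\varepsilon+\zeta(\varepsilon)\in\Omega$ on a set of density one at zero.

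\begin{proof}[Proof of {\rm(ii)}]
Let $\ii\mu$ be the eigenvalue. As a real space, $\R^n=\C^m\oplus E'$ with $A_0=(\ii\mu+\mathcal N)\oplus A'$, where $\mathcal N$ is nilpotent and in Jordan form. Replace the $m_0$ zeros on the superdiagonal of $\mathcal N$ by $\varepsilon$, and add the entry
$$\nu(\varepsilon)=\varepsilon^{-m_0}(\ii\zeta/\varepsilon)^m$$
in position $(m,1)$. The resulting matrix $\mathcal N_\varepsilon$ has characteristic polynomial $w^m-(\ii\zeta/\varepsilon)^m$. Its superdiagonal has no zero, so every left eigenvector has a nonzero last entry.

On $\C^m$ take $f=(\ii\mu+\mathcal N_\varepsilon)z+g_0\mathbf e_m$, and on $E'$ take $f=A'x'$. The linear part of \eqref{sys} then has the eigenvalue $\ii(\mu\varepsilon+\zeta)$. So there is no bounded solution when $\mu\varepsilon+\zeta\in\Omega$.

On $I_j$, the $C^{m-1,\alpha}$ norm of $\nu$ is $O(4^{mj}j^mh_j^{1-\alpha})$. With $h_j=2^{-j^2}$ this is summable for every $\alpha<1$.
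\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
There are $\beta_0>0$ and vectors $k^{(j)}$ such that $0<\delta_j=k^{(j)}\cdot\omega\le e^{-\beta_0|k^{(j)}|}$, with $\delta_j$ as small as we wish. Take $\mu=1$ and $h_j\in[\delta_j^2,2\delta_j^2]$. Let $\chi_j$ be a cutoff supported in the interior of $I_j$ and equal to $1$ except on a proportion $1/j$ of it. For $\varepsilon\in I_j$ write $\delta=\delta_j$ and $\phi=k^{(j)}\cdot\omega t$, and consider
\begin{equation}\label{ex3}
\dot z=\ii\varepsilon z+\begin{pmatrix}\chi_j\delta^{1/2}\cos\phi&\nu(\varepsilon)\\ \nu(\varepsilon)&-\chi_j\delta^{1/2}\cos\phi\end{pmatrix}z+\varepsilon g(\omega t).
\end{equation}
Put $\psi=\delta^{-1/2}\sin\phi$ and $\mathcal I=\int_0^{2\pi}e^{\pm2\psi}d\phi\ge\exp(\delta^{-1/2})$, and write $\nu=\ii\delta\tau/\mathcal I$. Where $\chi_j=1$, the substitution $z=e^{\ii\varepsilon t}(e^\psi y_1,e^{-\psi}y_2)$ turns the homogeneous system into
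$$\frac{dy}{d\phi}=\frac{\ii\tau}{\mathcal I}\begin{pmatrix}0&e^{-2\psi}\\ e^{2\psi}&0\end{pmatrix}y.$$
Its monodromy has determinant $1$. By the Picard series, the trace $\Delta(\tau)$ is an even entire function with $\Delta(\tau)=2-\tau^2+O(\tau^4)$ and $|\Delta(\tau)|\le2e^{2|\tau|}$.

Solve $\sqrt{2-\Delta(\tau)}=2\sin(\sigma/2)$ by the inverse function theorem. This gives a holomorphic $\tau(\sigma)$, on a disc independent of $j$, with $\tau(0)=0$, $|\tau|\le1$ and $\Delta(\tau(\sigma))=2\cos\sigma$. We define $\nu$ by taking $\sigma=2\pi\zeta(\varepsilon)/\delta$, which is $O(\delta)$.

On $I_j$, the $C^l$ norm of $\nu/\varepsilon$ is at most $C_{l,j}\delta^{-2l}\exp(-\delta^{-1/2})$. That of $\varepsilon^{-1}\chi_j\delta^{1/2}\cos(k^{(j)}\cdot\theta)$, at width $\beta_0/4$, is at most $C_{l,j}\delta^{1/4}$. Choose $\delta_j$ so that both are at most $2^{-j}$ for $l\le j$. Then, for any entire $g$, system \eqref{ex3} has the form \eqref{sys}, with $f$ smooth in $\varepsilon$ and satisfying \eqref{reg}, and $f_0=\ii z+g$.

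The Floquet multipliers are $e^{\pm\ii\sigma}$. So where $\chi_j=1$, the adjoint of the homogeneous system has a solution equal to $e^{-\ii(\varepsilon+\zeta)t}$ times a nonzero $2\pi$-periodic function of $\phi$. If also $\varepsilon+\zeta\in\Omega$, this solution has the form $\ell_\varepsilon(\omega t)$ with $\ell_\varepsilon\ne0$ continuous on $\mathbb T^d$. As before, all solutions of \eqref{ex3} are then unbounded unless $\overline{\ell_\varepsilon g}=0$.

Take $g=\sum_k\xi_ke^{-|k|^2}e^{\ii k\cdot\theta}$, with the $\xi_k$ independent and uniformly distributed in the unit ball of $\C^2$. For each such $\varepsilon$, the mean $\overline{\ell_\varepsilon g}$ is almost surely nonzero. The pairs $(\varepsilon,(\xi_k))$ admitting a bounded solution form an $F_\sigma$ set. By Fubini's theorem, some $g$ excludes bounded solutions for almost every $\varepsilon$ in a set of density one.
\end{proof}

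\appendix
\section{Appendix: roots of polynomials}

The following is Theorem 1 of \cite{PR}, for intervals of length at most one.

\begin{theorem}[Parusi\'nski--Rainer]\label{PRthm}
Let $|J|\le1$ and $a_1,\dots,a_l\in C^{l-1,1}(J;\C)$. Every continuous root $\xi$ of $z^l+\sum_ja_j(s)z^{l-j}$ is absolutely continuous, and for $1\le q<l/(l-1)$,
$$\|\xi'\|_{L^q(J)}\le C(l,q)\max_j\|a_j\|_{C^{l-1,1}(J)}^{1/j}.$$
\end{theorem}

Parusi\'nski and Rainer have also proved that the roots depend continuously on the coefficients in Sobolev norms; see \cite{PR2}. We need a rate, which we obtain near a polynomial that splits.

\begin{lemma}\label{stab}
Let $P_1,P_2$ be monic and nonconstant on an interval $J\subset[1,2]$, with $\deg P_1P_2\le m$ and $[P_1],[P_2]\le H$. Let $P$ be monic of the same degree as $\tilde P=P_1P_2$, with $[P-\tilde P]\le\epsilon\le1$. Then
$$\int_J|v_P-v_{\tilde P}|=O(H^C\epsilon^c),$$
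where $C,c>0$ depend only on $m$, and the implied constant only on $m$ and $\lambda$.
\end{lemma}

\begin{proof}
Replace $z$ by $z+\lambda s$, map $J$ affinely to $[0,1]$, and rescale $z$. This reduces us to $\lambda=0$, $J=[0,1]$ and $H=1$. By Theorem \ref{PRthm}, $v_P$ and $v_{\tilde P}$ are bounded in $L^{1+1/m}$, so we may assume that $\epsilon$ is small. Note that $m\ge2$.

Take $L_1=L_1(m)$ large, $L=(m+2)L_1$, and $\delta_t=\epsilon^{L^{t-m}}$ for $0\le t\le m$. At level $t$, join two roots of $\tilde P(\cdot,s)$ if they are closer than $\delta_t$. Let $E_t$ be the set of $s$ for which the components at levels $t$ and $t+1$ coincide. The sets $E_0,\dots,E_{m-1}$ cover $[0,1]$.

Fix $t<m$ and write $\delta=\delta_t$. Cut $[0,1]$ into equal intervals $\Delta$ of length $h\in[\delta^{L_1},2\delta^{L_1}]$. Then $\epsilon\le\delta^L\le h^{m+2}$. Put $\vartheta=h^{1/(8m)}$. The intervals with $\meas(E_t\cap\Delta)\le\vartheta h$ contain a part of $E_t$ of measure at most $\vartheta$. By H\"older's inequality, this part contributes $O(\epsilon^c)$.

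In any other interval $\Delta$, the set $E_t\cap\Delta$ contains $m$ points at mutual distance at least $\vartheta h/(2m)$. Write $\langle\varphi\rangle=\max_{l\le m}h^l\operatorname{ess\,sup}_\Delta|\varphi^{(l)}|$. Lagrange interpolation of the Taylor polynomial of degree $m-1$ gives
$$\langle\varphi\rangle=O\Big(\vartheta^{-m}\big(\sup_{E_t\cap\Delta}|\varphi|+h^m[\varphi]_\Delta\big)\Big).$$
As $L_1$ is large, it follows that
\begin{equation}\label{interp}
[\varphi]_\Delta\le\delta^{-C}\ \text{ and }\ \varphi=O(\delta^L)\text{ on }E_t\cap\Delta\quad\Longrightarrow\quad\langle\varphi\rangle=O(h^{m-1/4}).
\end{equation}

Fix $s_0\in E_t\cap\Delta$. On $\Delta$, the roots of $P$ and $\tilde P$ stay within $O(h^{1/m})\le\delta/10$ of those of $\tilde P(\cdot,s_0)$. Contour integrals around the components at $s_0$ give factorizations $P=\prod R_i$ and $\tilde P=\prod\tilde R_i$ on $\Delta$, with
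$$[R_i],[\tilde R_i]\le\delta^{-C},\qquad[R_i-\tilde R_i]\le\epsilon\delta^{-C}.$$
The roots of $\tilde R_i$ are closer than $\delta$ to each other throughout $\Delta$. By the definition of $E_t$, they are therefore within $m\delta^L$ of each other on $E_t\cap\Delta$.

Let $z_i(s)$ be their mean, and write $\tilde R_i(z_i+w)=w^l+\sum_j\tilde b_jw^{l-j}$. By \eqref{interp},
$$\langle\tilde b_j\rangle=O(h^{m-1/4})=O(h^{j+3/4})\qquad(j<m).$$
A coefficient with $j=m$ occurs only if $\tilde R_i=P_1P_2$, and then $\tilde b_m=P_1(z_i)P_2(z_i)$. Here \eqref{interp} applies to both factors, so $\langle\tilde b_m\rangle=O(h^{2m-1/2})=O(h^{m+3/4})$. The coefficients of $R_i(z_i+w)$ differ from the $\tilde b_j$ by $O(h^{m+1})$, and so satisfy the same bounds.

Now apply Theorem \ref{PRthm} on $\Delta$, rescaled to unit length. Every root $\xi$ of $R_i$ or $\tilde R_i$ satisfies
$$\int_\Delta|\xi'-z_i'|=O(h^{1+3/(4m)}).$$
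So both $v_P$ and $v_{\tilde P}$ are within $O(h^{1+3/(4m)})$ of $\max_i|z_i'|$ in $L^1(\Delta)$. Summing over $\Delta$ and $t$ proves the lemma.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Bo} J. Bourgain, On Melnikov's persistency problem, Math. Res. Lett. 4 (1997), 445--458.
\bibitem{Ch} C. Chavaudret, Strong almost reducibility for analytic and Gevrey quasi-periodic cocycles, Bull. Soc. Math. France 141 (2013), 47--106.
\bibitem{El} L. H. Eliasson, Almost reducibility of linear quasi-periodic systems, Proc. Sympos. Pure Math. 69 (2001), 679--705.
\bibitem{GG} G. Gallavotti, G. Gentile, Degenerate elliptic resonances, Comm. Math. Phys. 257 (2005), 319--362.
\bibitem{Ge} G. Gentile, Degenerate lower-dimensional tori under the Bryuno condition, Ergodic Theory Dynam. Systems 27 (2007), 427--457.
\bibitem{Hale} J. K. Hale, Ordinary Differential Equations, 2nd ed., Krieger, 1980.
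\bibitem{HY} X. Hou, J. You, Almost reducibility and non-perturbative reducibility of quasi-periodic linear systems, Invent. Math. 190 (2012), 209--260.
\bibitem{JS} \`A. Jorba, C. Sim\'o, On quasi-periodic perturbations of elliptic equilibrium points, SIAM J. Math. Anal. 27 (1996), 1704--1737.
\bibitem{MP} R. Montalto, M. Procesi, Linear Schr\"odinger equation with an almost periodic potential, SIAM J. Math. Anal. 53 (2021), 386--434.
\bibitem{PR} A. Parusi\'nski, A. Rainer, Optimal Sobolev regularity of roots of polynomials, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018), 1343--1387; arXiv:1506.01512.
\bibitem{PR2} A. Parusi\'nski, A. Rainer, Natural reparameterization and continuity of the solution map for polynomials, arXiv:2609.39389.
\bibitem{TQL} Z. Tong, Y. Qin, Y. Li, Proof of the Poincar\'e resonance conjecture, arXiv:2612.28524.
\bibitem{WYZ} J. Wang, J. You, Q. Zhou, Response solutions for quasi-periodically forced harmonic oscillators, Trans. Amer. Math. Soc. 369 (2017), 4251--4274.
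\bibitem{XLJ} J. Xing, Y. Li, S. Ji, Averaging method for quasi-periodic response solutions, arXiv:2503.02540.
\bibitem{XY} J. Xu, J. You, Persistence of lower-dimensional tori under the first Melnikov's non-resonance condition, J. Math. Pures Appl. 80 (2001), 1045--1067.
\bibitem{ZX} D. Zhang, J. Xu, Reducibility of a class of nonlinear quasi-periodic systems with Liouvillean basic frequencies, Ergodic Theory Dynam. Systems 41 (2021).
\bibitem{ZXWX} D. Zhang, J. Xu, H. Wu, X. Xu, On the reducibility of linear quasi-periodic systems with Liouvillean basic frequencies and multiple eigenvalues, J. Differential Equations 269 (2020).
\end{thebibliography}
\end{document}
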